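\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\bar\sigma}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\hL}{\widehat\Lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
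\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tor}{Tor}

\title{Integral representations of GKZ hypergeometric functions\\ for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the genericity assumption on the parameter from the construction of integration cycles for GKZ systems. To a convergent regular triangulation we attach explicit cycles which form a basis of the rapid decay homology for every parameter, and we expand their integrals in $\Gamma$-series. Every solution, even at a resonant or rank-jumping parameter, is a Laplace integral over these cycles with a polynomial in $\log x$ inserted. We determine when the logarithms are unnecessary and give the Euler and Residue counterparts. The proof identifies the solution space in terms of a Stanley--Reisner module. As a consequence, the supremum of the ratio of rank to volume for matrices with $n\ge3$ rows is $\binom{n-1}{\lfloor (n-1)/2\rfloor}$.
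\end{abstract}

\section{Introduction}

For generic exponents, the solutions of Gauss's hypergeometric equation can be written both as series and as Euler integrals over Pochhammer contours. For special exponents both descriptions may fail: two series coincide, or a contour integral vanishes identically. The classical remedy is to differentiate with respect to the parameters, which inserts logarithms into the integrand. The simplest instance is Hankel's formula
\begin{equation}\label{hankel}
\frac1{2\pi\ii}\int_{-\infty}^{(0+)}e^{zx}x^{c-1}dx=\frac{z^{-c}}{\Gamma(1-c)} .
\end{equation}
It solves $(z\partial_z+c)f=0$ but vanishes at $c=1$, where the solution $z^{-1}$ comes from the integrand $e^{zx}\log x$. We shall show that this remedy works for every GKZ system and every parameter.

Let $A=(a_1|\cdots|a_N)=(a_{ij})$ be an integer $n\times N$ matrix and let $c\in\C^n$. The GKZ system $M_A(c)$ consists of the equations
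\begin{equation}\label{gkz}
\Big(\sum_ja_{ij}z_j\partial_j+c_i\Big)f=0\quad(1\le i\le n),\qquad
\partial^uf=\partial^{u'}f\quad(u,u'\in\N^N,\ Au=Au').
\end{equation}
Let $C=\cone(A)$, let $\Delta_A$ be the convex hull of $0,a_1,\dots,a_N$, and let $V$ be its normalised volume. The rank of $M_A(c)$ is $V$ for generic $c$ \cite{GKZ1,Ad}, but it can jump at special values \cite{MMW,Be}. We begin with the state of research.

For non-resonant $c$, all solutions are Euler integrals in the regular case \cite{GKZ2}, and in general they are Laplace integrals
\[
\int_\Gamma e^{h_z(x)}x^c\frac{dx}x,\qquad h_z(x)=\sum_jz_jx^{a_j},
\]
over rapid decay cycles \cite{ET}. Matsubara-Heo \cite{M1,M2} constructed explicit bases of cycles for Laplace, Residue and Euler integrals from a convergent regular triangulation. He related them to the $\Gamma$-series of \cite{GKZ1,F1} through character matrices. His theorems assume that the parameter is very generic and satisfies further non-integrality conditions.

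Less is known at resonant parameters. For pointed $C$, Schulze and Walther \cite{SW} determined when $M_A(c)$ is the Gauss--Manin system of the Laplace integral, and Steiner \cite{St} extended this to mixed direct images. Relative cycles describe the solutions for certain classes of parameters \cite{LZ}. Rank jumps of monomial curves were studied through Euler--Mellin integrals in \cite{BFP,BFM}.

Logarithmic series solutions are constructed in \cite{SST,OS}, and formal ones are described by a module of finite length in \cite{Ok}. The work closest to our \S\ref{sec:series} is that of Borisov and Horja \cite{BH}, which builds on \cite{HLY,Sti}. For homogeneous $A$ and integral $c$ they introduced a ``leading term module'' and embedded the dual of a quotient of it into the solution space. They obtained all solutions when $c\in\Int C$.

The purpose of this paper is to prove the following statements for every $A$ and every $c$.

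\medskip\noindent
(I) $\Gamma$-series with values in a Stanley--Reisner module give all solutions of $M_A(c)$ (Theorem \ref{thm:series}). In particular, the embedding of \cite{BH} is always onto.

\medskip\noindent
(II) There are $V$ explicit cycles $\Gamma_{\s,\kappa}$, independent of $c$, which form a basis of the rapid decay homology and whose integrals have explicit $\Gamma$-series expansions. Every solution has the form
\begin{equation}\label{logint}
\sum_{\s,\kappa}\int_{\Gamma_{\s,\kappa}}e^{h_z(x)}x^c\,p_{\s,\kappa}(\log x)\frac{dx}x
\end{equation}
with polynomials $p_{\s,\kappa}$ of degree at most $n$, and this bound is optimal. Constant polynomials suffice if and only if
\begin{equation}\label{star}
(-c+\C F)\cap\Z^n\subset\N A+\Z F\quad\text{for every face $F$ of $C$}
\end{equation}
(Theorem \ref{thm:laplace}). Every solution is likewise an Euler integral and a Residue integral when $A$ has the appropriate block form (Theorem \ref{thm:euler}).

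\medskip\noindent
(III) For $n\ge3$ one has $\rank M_A(c)\le\binom{n-1}{\lfloor(n-1)/2\rfloor}V$, and the constant is optimal for each $n$ (Theorem \ref{thm:rank}).

\medskip
Statement (III) should be compared with the bound $2^{2n}V$ of \cite[Corollary 4.1.2]{SST} for homogeneous $A$. The ratio of rank to volume was known to grow exponentially in $n$ \cite{F2}. Its supremum was known for $n=3$ \cite{BF2} and for simple parameters \cite{BF1}.

Our strategy is to let the parameter vary formally. The twisted de Rham cohomology then becomes a module over a power series ring, which the $\Gamma$-series identify with a Stanley--Reisner module. The cycles are alternating sums of deformations of the positive orthant, and a shelling makes their pairing with this module triangular. Such deformations are familiar in mirror symmetry as Lagrangian sections \cite{Ab,AGIS,Ya}. Expansions related to Proposition \ref{prop:expand} appear there too \cite{Ir,Ha}.

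\medskip\noindent
\underline{General notation.} We put $\N=\Z_{\ge0}$, $\one=(1,\dots,1)$, $\e(t)=e^{2\pi\ii t}$ and $\Gamma(u)=\prod_j\Gamma(u_j)$. For $\tau\subset\{1,\dots,N\}$, we write $\bar\tau$ for the complement, $A_\tau$ for the corresponding submatrix, and $\Z\tau,\C\tau$ for the spans of its columns. We regard $\C^\tau$ as a subspace of $\C^N$. A face of $C$ is identified with the set of columns in it, and $F(\tau)$ is the smallest face containing $\tau$. A multiple of $\sum_{j\in\tau}a_j$ is a combination of all the columns of $F(\tau)$ with positive integer coefficients. Hence
\begin{equation}\label{carrier}
\N A+\Z\tau=\N A+\Z F(\tau).
\end{equation}

\noindent
\underline{Assumption.} We assume $\Z A=\Z^n$. The matrix need not be homogeneous and $C$ need not be pointed.

\section{$\Gamma$-series for arbitrary parameters}\label{sec:series}

Fix a regular triangulation $T$ of $C$, regarded as a simplicial complex containing $\varnothing$. The letter $\s$ always denotes a maximal simplex, and $r_\s=|\det A_\s|$. Regularity means that there are $\omega\in\R^N$ and $p_\s\in\R^n$ such that
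\begin{equation}\label{regular}
\omega_j-p_\s\cdot a_j=0\quad(j\in\s),\qquad \omega_j-p_\s\cdot a_j>0\quad(j\notin\s).
\end{equation}
As in \cite{M1}, we assume that $T$ is \emph{convergent}: $\one\cdot A_\s^{-1}a_j\le1$ for all $\s$ and $j$. Any generic $\omega$ close to $\one$ gives such a $T$. The simplices of $T$ joined to the origin then subdivide $\Delta_A$, so $\sum_\s r_\s=V$.

We write $z_j=e^{w_j}$ and work on the non-empty convex domain
\[
\U=\{w\in\C^N\mid \re(w_j-w_\s\cdot A_\s^{-1}a_j)<-K\text{ for all $\s$ and all }j\notin\s\}.
\]
Here $K$ is a large constant depending only on $A$. This is the universal covering of the set $U_T$ of \cite{M1}.

Choose a generic point $q\in\Int C$ and put
\[
R(\s)=\{j\in\s\mid(A_\s^{-1}q)_j<0\},\qquad R^+(\s)=\s\setminus R(\s),\qquad \eta(\s)=p_\s\cdot q .
\]
The next lemma describes the usual shelling of $T$.

\begin{lem}\label{lem:shell}
\textup{(1)} Each $\tau\in T$ satisfies $R(\s)\subset\tau\subset\s$ for exactly one $\s$.

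\textup{(2)} Let $\s'\ne\s$. If $R(\s)\subset\s'$, then $\eta(\s')<\eta(\s)$. If $R^+(\s)\subset\s'$, then $\eta(\s')>\eta(\s)$.

\textup{(3)} $F(R^+(\s))=C$.
\end{lem}
\begin{proof}
The condition in (1) says that $\sum_{j\in\tau}a_j+\delta q$ is interior to $\cone(\s)$ for small $\delta>0$. This holds for exactly one $\s$. With $t=A_\s^{-1}q$, assertion (2) follows from (\ref{regular}) and
\[
\eta(\s)-\eta(\s')=\sum_{j\in\s\setminus\s'}t_j(\omega_j-p_{\s'}\cdot a_j).
\]
Finally, a linear form which is non-negative on $C$ and zero on $R^+(\s)$ is non-positive at $q$. Since $q\in\Int C$, it is zero.
\end{proof}

For a class $v\in\C^N/\Z^N$, let $\supp v=\{j\mid v_j\ne0\text{ in }\C/\Z\}$. Put
\[
\V_\s(c)=\{v\mid\supp v\subset\s,\ Av+c\in\Z^n\},\qquad \V(c)=\bigcup_\s\V_\s(c).
\]
The set $\V_\s(c)$ is a coset of the group $A_\s^{-1}\Z^n/\Z^\s$, which has order $r_\s$. The parameter $c$ is \emph{very generic} if $\supp v=\s$ for all $\s$ and all $v\in\V_\s(c)$. The classical $\Gamma$-series are
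\[
\varphi_v(z;c)=\sum_{u\in v,\ Au=-c}\frac{z^u}{\Gamma(\one+u)}\qquad(v\in\V(c)).
\]
For $v\in\V_\s(c)$, the non-zero terms have $u_{\bs}=m\in\N^{\bs}$ and $u_\s=-t$, where $t=A_\s^{-1}(c+A_{\bs}m)$.

These series converge absolutely and locally uniformly in $(w,c)\in\U\times\C^n$. Indeed, for $c$ in a compact set, Stirling's formula gives
\[
|\Gamma(1-t_i)|^{-1}\le B_1B_2^{|m|}(1+|m|)^{\re t_i},
\]
where $|m|=\one\cdot m$ and $B_2$ depends only on $A$. We also have $\sum_i\re t_i\le|m|+O(1)$ and $1/m!\le N^{|m|}/|m|!$. So the general term is $O\big((1+|m|)^{O(1)}(B_3e^{-K})^{|m|}\big)$, with $B_3$ depending only on $A$.

\medskip
We now introduce the modules in which our series take values. Put $\ep^\tau=\prod_{j\in\tau}\ep_j$, and let
\[
S=\C[\ep_1,\dots,\ep_N]/(\ep^\tau\mid\tau\notin T)
\]
be the Stanley--Reisner ring. It is a graded algebra over $\Lambda=\C[\lambda_1,\dots,\lambda_n]$ through $\lambda=A\ep$. We put $\m=(\lambda_1,\dots,\lambda_n)$, and a hat denotes completion with respect to the degree. The substitution $\ep_\s=A_\s^{-1}\lambda$, $\ep_{\bs}=0$ defines a map $[\,\cdot\,]_\s:\widehat S\to\hL$. These maps are $\hL$-linear and jointly injective.

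Let $Q$ be either $\N A$ or $\Z^n$. For $u\in\C^N$, put $\ns(u)=\{j\mid u_j\notin\N\}$. For $v\in\V(c)$, define
\[
\Psi^Q_v=\{\tau\in T\mid\tau\supset\ns(u)\text{ for some }u\in v\text{ with }-c-Au\in Q\}.
\]
Let $\tilde v$ be a representative of $v$ which vanishes outside $\supp v$. Then
\begin{equation}\label{psi}
\tau\in\Psi^Q_v\iff\supp v\subset\tau\ \text{ and }\ -c-A\tilde v\in Q+\Z\tau .
\end{equation}
For $Q=\N A$, this is the condition defining Saito's sets $E_\tau(-c)$ \cite{Sa}. We put
\[
S_v^Q=(\ep^\tau\mid\tau\in\Psi^Q_v)\subset S,\qquad S^Q=\bigoplus_{v\in\V(c)}S^Q_v,\qquad W^Q=S^Q/\m S^Q .
\]
For $v\in\V_\s(c)$, let $g^Q(\s,v)$ be the number of minimal elements of $\{\tau\in\Psi^Q_v\mid R(\s)\subset\tau\subset\s\}$.

\begin{lem}\label{lem:filt}
$S^Q$ is a finitely generated torsion-free $\Lambda$-module of rank $V$. The space $W^Q$ vanishes in degrees greater than $n$, and
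\begin{equation}\label{gbound}
V\le\dim W^Q\le\sum_\s\sum_{v\in\V_\s(c)}g^Q(\s,v).
\end{equation}
\end{lem}
\begin{proof}
Number the maximal simplices $\s_1,\s_2,\dots$ so that $\eta$ is non-increasing. Let $S_i\subset S_v^Q$ be spanned by the monomials whose support lies between $R(\s_k)$ and $\s_k$ for some $k\ge i$. By Lemma \ref{lem:shell}, $S_1=S_v^Q$ and each $S_i$ is an ideal.

The quotient $S_i/S_{i+1}$ is the ideal of $\C[\ep_{\s_i}]\simeq\Lambda$ generated by the $\ep^\tau$ with $\tau\in\Psi_v^Q$ and $R(\s_i)\subset\tau\subset\s_i$. By (\ref{carrier}) and (\ref{psi}), it is non-zero exactly when $v\in\V_{\s_i}(c)$. It then has rank one and $g^Q(\s_i,v)$ generators, all of degree at most $n$. Torsion-freeness follows from the joint injectivity of the maps $[\,\cdot\,]_\s$.
\end{proof}

On the other side, let $\C[Q]\subset\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ be the span of the $x^m$ with $m\in Q$. For fixed $z$, we make it a $\Lambda$-module by letting $\lambda_i$ act as the commuting operators
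\[
D_i=x_i\frac{\partial}{\partial x_i}+c_i+x_i\frac{\partial h_z}{\partial x_i}.
\]
For $w\in\U$, define a linear map $\Phi_w:\C[Q]\to\widehat S^Q$ by its components
\begin{equation}\label{Phi}
\Phi_w(x^m)_v=\ep^{\supp v}\sum_{u\in v,\ Au=-c-m}\frac{z^{u+\ep}}{\Gamma(\one+u+\ep)} .
\end{equation}
Including the prefactor, the term indexed by $u$ is $\ep^{\ns(u)}$ times a unit. So it lies in $\widehat S^Q_v$. For $v\in\V_\s(c)$ we have
\begin{equation}\label{restrict}
[\Phi_w(x^m)_v]_\s=[\ep^{\supp v}]_\s\;\varphi_{v+A_\s^{-1}\lambda}(z;c+m-\lambda),
\end{equation}
and the left side is zero for the other $v$. Hence every coefficient of (\ref{Phi}) converges absolutely and locally uniformly on $\U$. Termwise differentiation gives
\begin{equation}\label{contig}
\partial_j\Phi_w(x^m)=\Phi_w(x^{m+a_j}),\qquad \Phi_w(D_ix^m)=\lambda_i\Phi_w(x^m).
\end{equation}
In particular $\Phi_w$ is $\Lambda$-linear. The next lemma adapts the linear independence argument of \cite{BH}.

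\begin{lem}\label{lem:surj}
For each $w\in\U$, the image of $\Phi_w$ spans $W^Q$.
\end{lem}
\begin{proof}
Let $\xi=(\xi_v)\in(W^Q)^*$ annihilate the image. By (\ref{contig}), all derivatives of the function $\xi(\Phi_w(x^m))$ vanish at the given point. So this function vanishes on $\U$, for every $m\in Q$.

Write $\Phi_w(x^m)_v=e^{w\cdot\ep}G_v(w)$. Replacing $w$ by $w+2\pi\ii\kappa$, we get
\[
\sum_v\e(\kappa\cdot v)\,\xi_v\big(\e(\kappa\cdot\ep)\,e^{w\cdot\ep}G_v(w)\big)=0\qquad(\kappa\in\Z^N).
\]
The second factors are polynomials in $\kappa$, and the characters $\e(\kappa\cdot v)$ are distinct. Hence every coefficient of these polynomials is zero. This means that $\xi_v$ annihilates the ideal generated by $G_v(w)$.

For each monomial $\ep^\alpha$, the function $\xi_v(\ep^\alpha G_v(w))$ is $z^{\tilde v}$ times a convergent Laurent series. Its coefficients must all vanish. So $\xi_v$ annihilates the ideal $(\ep^{\ns(u)})$ for every $u$ occurring in (\ref{Phi}). As $m$ varies, these ideals generate $S_v^Q$. Thus $\xi=0$.
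\end{proof}

\begin{lem}\label{lem:torsion}
For each $w\in\U$, the $\Lambda$-module $\C[\Z^n]$ is torsion-free of rank at most $V$.
\end{lem}
\begin{proof}
Since $D_ix^m=x^m(D_i+m_i)$ as operators, the torsion submodule is an ideal of $\C[\Z^n]$. It is stable under each $D_i$, hence under each $x_i\partial/\partial x_i$. So it is spanned by monomials, and is either zero or the whole ring. The second case is excluded because $\Phi_w$ is a non-zero map to a torsion-free module.

Let $g_1,\dots,g_r$ be independent over $\Lambda$, with exponents in $m_0+e\Delta_A$ for some $m_0\in\Z^n$ and $e\in\N$. The $r\binom{n+k}n$ Laurent polynomials $D^\alpha g_i$ with $|\alpha|\le k$ are linearly independent. Their exponents lie in $m_0+(e+k)\Delta_A$, which contains $Vk^n/n!+O(k^{n-1})$ lattice points. Letting $k\to\infty$ gives $r\le V$.
\end{proof}

\begin{thm}\label{thm:series}
Let $c\in\C^n$ be arbitrary.

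\textup{(1)} For every $w\in\U$, the map $\Phi_w$ induces an isomorphism $\C[Q]\otimes_\Lambda\hL\simeq\widehat S^Q$. Consequently $\C[Q]/\sum_iD_i\C[Q]\simeq W^Q$.

\textup{(2)} The map $\xi\mapsto\xi(\Phi_w(1))$ is an isomorphism from $(W^{\N A})^*$ onto the space of holomorphic solutions of $M_A(c)$ near any point of $\U$. In particular $\rank M_A(c)=\dim W^{\N A}$.
\end{thm}
\begin{proof}
The map in (1) is surjective by Lemma \ref{lem:surj} and Nakayama's lemma. By Lemma \ref{lem:torsion} and the flatness of $\hL$, its source is torsion-free of rank at most $V$. Its target has rank $V$. So the kernel has rank zero, and it vanishes.

By (\ref{contig}), each $\xi(\Phi_w(1))$ is a solution. Conversely, let $f$ be a germ of a solution at a point $z$. The binomial equations show that $x^{Au}\mapsto\partial^uf(z)$ is a well-defined functional on $\C[\N A]$, and this functional determines $f$. The derivatives of the Euler equations say that it annihilates $\sum_iD_i\C[\N A]$. By (1), it equals $\xi\circ\Phi_w$ for a unique $\xi\in(W^{\N A})^*$. Then $f$ and $\xi(\Phi_w(1))$ have the same Taylor series.
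\end{proof}

For very generic $c$, this recovers the basis $\{\varphi_v\}_{v\in\V(c)}$. In general, a basis is obtained by solving the following finite linear system. It is a relative version of the balancing condition for Minkowski weights \cite{FS}.

\begin{prop}
The map $\xi\mapsto(\xi(\ep^\tau))_\tau$ identifies $(S^Q_v/\m S^Q_v)^*$ with the space of functions $\mu:\Psi^Q_v\to\C$ such that
\[
\sum_{j\notin\tau,\ \tau\cup\{j\}\in T}\mu(\tau\cup\{j\})\,a_j\in\C\tau\qquad\text{for all }\tau\in\Psi^Q_v .
\]
\end{prop}
\begin{proof}
Fix a degree $k$. Let $S'\subset S_v^Q$ be spanned by the monomials involving at least $k$ variables. Its lowest piece $S'_k$ has the basis $\ep^\tau$, where $\tau\in\Psi^Q_v$ and $\#\tau=k$.

The quotient $S_v^Q/S'$ is filtered by the modules $\ep^\tau\C[\ep_\tau]$ with $\#\tau<k$, and those with $\#\tau=k-1$ form a submodule. Such a module is a shift of $\Lambda/(\nu\cdot\lambda\mid\nu\perp\tau)$. So its $\Tor_0(\cdot,\C)$ lies in degree $\#\tau$, and its $\Tor_1(\cdot,\C)\simeq\tau^\perp$ lies in degree $\#\tau+1$.

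By the long exact sequence, $(S_v^Q/\m S_v^Q)_k$ is therefore the quotient of $S'_k$ by the elements $\sum_{j\notin\tau}(\nu\cdot a_j)\ep^{\tau\cup\{j\}}$, where $\tau\in\Psi_v^Q$, $\#\tau=k-1$ and $\nu\perp\tau$.
\end{proof}

\begin{exa}\label{ex:curve}
Let $A=\left(\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right)$ and $-c={}^t(1,2)$, and let $\{1,4\}$ be the only maximal simplex. The three non-zero classes $v$ give one solution each. We have $-c\notin\N A$, while $-c=2a_2-a_1=2a_3-a_4$. Hence $S_0^{\N A}=(\ep_1,\ep_4)$, and this class gives the two solutions $z_2^2/z_1$ and $z_3^2/z_4$. We recover the well-known rank $5$, with $V=4$.
\end{exa}

\section{Construction of integration contours I: Laplace integrals}\label{sec:laplace}

We construct chains in the universal covering of the torus, with coordinate $s=\log x$. On them $x^c$ and $\log x$ have definite values. Fix $w\in\U$. For $p\in\R^n$, put
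\[
\ell_j(p)=\re w_j+a_j\cdot p,\qquad \rho(p)=\max\{0,\ell_1(p),\dots,\ell_N(p)\},\qquad \delta_j(p)=\rho(p)-\ell_j(p)\ge0 .
\]
The set $J_t(p)=\{j\mid\delta_j(p)\le t\}$ records the dominant terms of $h_z$ on $\re s=p$. We put $L=\log2N$ and assume $K>N(L+1)$.

\begin{lem}\label{lem:active}
$J_t(p)\in T$ for all $p\in\R^n$ and $t\le L+1$.
\end{lem}
\begin{proof}
Put $J=J_t(p)$, and choose $\s$ such that $\alpha=\sum_{j\in J}a_j$ lies in $\cone(\s)$. For $j\notin\s$, the convergence of $T$ gives
\[
\delta_j-\delta_\s\cdot A_\s^{-1}a_j=\rho\,(1-\one\cdot A_\s^{-1}a_j)-\re(w_j-w_\s\cdot A_\s^{-1}a_j)>K .
\]
For $j\in\s$ the left side is zero. Summing over $J$ and using $\delta_\s\cdot A_\s^{-1}\alpha\ge0$, we get $N(L+1)\ge K\,\#(J\setminus\s)$. Hence $J\subset\s$.
\end{proof}

For $\tau\in T$, let $(a_j^\tau)_{j\in\tau}$ be the basis of $\R\tau$ dual to $(a_j)_{j\in\tau}$, and put $a_j^\tau=0$ for $j\notin\tau$. Define
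\[
\psi_j(p)=\int_L^{L+1}a_j^{J_t(p)}\,dt\in\R^n .
\]
This is a bounded, Lipschitz, piecewise linear function of $\delta_1,\dots,\delta_N$. It vanishes where $\delta_j>L+1$. For $i\in J_L(p)$, the product $a_i\cdot\psi_j(p)$ is $1$ if $i=j$ and $0$ otherwise.

For $\kappa\in\Z^N$, let $\Gamma_\kappa$ be the chain
\begin{equation}\label{section}
s_\kappa:\R^n\ni p\longmapsto p+\ii\sum_j(\pi-2\pi\kappa_j-\im w_j)\,\psi_j(p).
\end{equation}
On $\Gamma_\kappa$, the terms $z_jx^{a_j}$ with $j\in J_L(p)$ are real and negative. The other terms have total modulus at most $e^\rho/2$. If $\rho>0$, one term equals $-e^\rho$. If $\rho=0$, then $|h_z|\le N$. Hence
\begin{equation}\label{decay}
\re h_z\le N+1-e^{\rho(p)}/2\quad\text{on }\Gamma_\kappa .
\end{equation}
Next, let $\alpha\in\Int C$. Small translates of $\alpha$ in the coordinate directions remain in $C$, and $a_j\cdot p\le\rho(p)-\re w_j$. So there is a constant $B>0$, locally uniform in $(\alpha,w)$, such that
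\begin{equation}\label{linear}
\alpha\cdot p\le B(1+\rho(p))-\|p\|/B .
\end{equation}

\begin{lem}\label{lem:holo}
For $\re c\in\Int C$, the integral
\[
I_\kappa(w;c)=\int_{\Gamma_\kappa}e^{h_z(x)}x^c\frac{dx}x
\]
converges and is holomorphic in $(w,c)$. It solves $M_A(c)$, and satisfies $\partial_jI_\kappa(w;c)=I_\kappa(w;c+a_j)$ and $I_\kappa(w;c)=I_0(w+2\pi\ii\kappa;c)$.
\end{lem}
\begin{proof}
By (\ref{decay}) and (\ref{linear}), the integrand decays exponentially in $\|p\|$. If $w'$ is close to $w$, the maps $s_\kappa$ for $w$ and for $w'$ are uniformly close. Along the linear homotopy between them, each term of $h_{z'}$ differs from the corresponding term in (\ref{decay}) by a factor close to $1$. Thus $\re h_{z'}\le 2N+1-e^\rho/4$ there.

By Stokes' theorem, $I_\kappa(w';c)$ can be computed on the fixed chain attached to $w$. We may therefore differentiate under the integral sign. The Euler equations follow from Stokes' theorem, and the last identity is clear from (\ref{section}).
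\end{proof}

\begin{prop}\label{prop:expand}
If $c$ is very generic and $\re c\in\Int C$, then
\begin{equation}\label{expand}
\frac{I_\kappa(w;c)}{(2\pi\ii)^n}=\sum_\s\frac1{r_\s}\sum_{v\in\V_\s(c)}\frac{\e(\kappa\cdot v)}{\prod_{j\in\s}(1-\e(v_j))}\,\varphi_v(z;c).
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:holo}, we may assume $\kappa=0$. By Theorem \ref{thm:series}, $I_0=\sum_v\theta_v\varphi_v$ for some constants $\theta_v$. Applying $\partial_j$ shows that $\theta_v$ is unchanged when $c$ is replaced by $c+a_j$. Since $\Z A=\Z^n$, it depends only on $c$ modulo $\Z^n$.

Given $v\in\V_\s(c)$, we may therefore assume that $c=A_\s t$, where $-t\in v$ and $\re t_j>0$ for all $j\in\s$. Subtracting ${}^tAp_\s$ from $\omega$, we may also assume $\omega_\s=0$. Then $\omega_j>0$ for $j\notin\s$.

Take $w\in\U$ with $\im w=\pi\one$, so that $\Gamma_0=\R^n$. Replace $w$ by $w-\varrho\,\omega$ and let $\varrho\to+\infty$. By dominated convergence, $I_0$ tends to
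\[
\int_{\R^n}\exp\Big(-\sum_{j\in\s}|z_j|e^{a_j\cdot p}+c\cdot p\Big)dp=\frac{\Gamma(t)}{r_\s}\prod_{j\in\s}|z_j|^{-t_j}.
\]
On the other side, a term $z^u$ of a series attached to $\s'$ is multiplied by $e^{-\varrho\,\omega\cdot u}$, where
\[
\omega\cdot u=\sum_{j\in\s}t_j(\omega_j-p_{\s'}\cdot a_j)+\sum_{j\notin\s'}u_j(\omega_j-p_{\s'}\cdot a_j).
\]
This has positive real part unless $\s'=\s$ and $u=-t$. So the limit is also $\theta_vz_\s^{-t}/\Gamma(\one-t)$. The reflection formula now gives $\theta_v=r_\s^{-1}\prod_{j\in\s}2\pi\ii/(1-\e(-t_j))$.
\end{proof}

We now combine these chains so that the integrals converge for every $c$. For each $\s$, let $\kappa$ run over a system of representatives of $\Z^\s/{}^tA_\s\Z^n$. This gives $V$ pairs $(\s,\kappa)$. With $\one_I$ the indicator vector of $I$, put
\[
\Gamma_{\s,\kappa}=\sum_{I\subset R^+(\s)}(-1)^{\#I}\,\Gamma_{\kappa+\one_I},\qquad
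P_{\s,\kappa}(u)=\e(\kappa\cdot u)\prod_{j\in R^+(\s)}(1-\e(u_j)).
\]
Wherever $\delta_j(p)>L+1$ for some $j\in R^+(\s)$, the summands of $\Gamma_{\s,\kappa}$ cancel in pairs. On the remaining set, $\alpha\cdot p$ is bounded below for $\alpha=\sum_{j\in R^+(\s)}a_j$. This vector lies in $\Int C$ by Lemma \ref{lem:shell} (3). So (\ref{linear}) gives $\|p\|=O(1+\rho)$ there.

By (\ref{decay}), $\Gamma_{\s,\kappa}$ is thus a cycle along which $e^{h_z}$ decays faster than any monomial. Hence
\[
f_{\s,\kappa}(z;c)=\frac1{(2\pi\ii)^n}\int_{\Gamma_{\s,\kappa}}e^{h_z(x)}x^c\frac{dx}x
\]
is entire in $c$. By analytic continuation in $c$, it is given for all very generic $c$ by the right side of (\ref{expand}), with $\e(\kappa\cdot v)$ replaced by $P_{\s,\kappa}(v)$.

Let $c$ now be arbitrary. For $\beta=(\beta_v)\in\widehat S^{\Z^n}$, define an element of the fraction field of $\hL$ by
\begin{equation}\label{pairing}
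\Pi_{\s,\kappa}(\beta)=\sum_{\s'}\frac1{r_{\s'}}\sum_{v\in\V_{\s'}(c)}
\frac{[P_{\s,\kappa}(v+\ep)\,\beta_v]_{\s'}}{\big[\ep^{\supp v}\prod_{j\in\s'}(1-\e(v_j+\ep_j))\big]_{\s'}} .
\end{equation}
This map is $\hL$-linear and does not depend on $w$. For $m\in\Z^n$ and small generic $\lambda$, the parameter $c+m-\lambda$ is very generic, and $\V_{\s'}(c+m-\lambda)=\V_{\s'}(c)+A_{\s'}^{-1}\lambda$. In view of (\ref{restrict}), we obtain the Taylor expansion
\begin{equation}\label{taylor}
f_{\s,\kappa}(z;c+m-\lambda)=\Pi_{\s,\kappa}(\Phi_w(x^m)).
\end{equation}
By Theorem \ref{thm:series} (1), it follows that $\Pi_{\s,\kappa}$ takes its values in $\hL$.

\begin{prop}\label{prop:unimod}
$\Pi=(\Pi_{\s,\kappa}):\widehat S^{\Z^n}\to\hL^V$ is an isomorphism.
\end{prop}
\begin{proof}
For $v\in\V_\s(c)$, let $\beta_{\s,v}$ be the element $\ep^{R(\s)\cup\supp v}$ of the $v$-th summand. Only those $\s'$ which contain $R^+(\s_1)$ and $R(\s_2)$ contribute to $\Pi_{\s_1,\kappa}(\beta_{\s_2,v})$. By Lemma \ref{lem:shell} (2), this entry vanishes unless $\s_1=\s_2$ or $\eta(\s_1)<\eta(\s_2)$. So the $V\times V$ matrix of these entries is block triangular.

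For $\s_1=\s_2=\s$, only $\s'=\s$ contributes. The value of the entry at $\lambda=0$ is
\[
\frac{\e(\kappa\cdot v)}{r_\s}\prod_{j\in R(\s)\setminus\supp v}\frac{-1}{2\pi\ii}\prod_{j\in R(\s)\cap\supp v}\frac1{1-\e(v_j)} .
\]
As in \cite{M1}, the groups $\Z^\s/{}^tA_\s\Z^n$ and $A_\s^{-1}\Z^n/\Z^\s$ are dual to each other. So each diagonal block at $\lambda=0$ is a character matrix multiplied by invertible diagonal matrices.

Hence the whole matrix is invertible over $\hL$, and $\Pi$ is surjective. It is injective because its source is torsion-free of rank $V$.
\end{proof}

The top de Rham cohomology of the connection $d+dh_z+\sum_ic_i\,dx_i/x_i$ on the torus is
\[
H^n_{\rm dR}=\C[\Z^n]\Big/\sum_iD_i\C[\Z^n].
\]
By Hien's theorem \cite{Hi}, integration identifies its dual with the rapid decay homology group. We can now state the main theorem.

\begin{thm}\label{thm:laplace}
Let $T$ be a convergent regular triangulation and let $c\in\C^n$ be arbitrary.

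\textup{(1)} For every $w\in\U$, the $V$ cycles $\Gamma_{\s,\kappa}$ give a basis of $(H^n_{\rm dR})^*$. Their integrals are expressed in $\Gamma$-series by \textup{(\ref{pairing})} and \textup{(\ref{taylor})}.

\textup{(2)} Every solution of $M_A(c)$ on $\U$ has the form \textup{(\ref{logint})}, with polynomials $p_{\s,\kappa}$ of degree at most $n$ which do not depend on $z$.

\textup{(3)} The following are equivalent:
\begin{itemize}
\item[\textup{(a)}] the $f_{\s,\kappa}(z;c)$ span the solution space;
\item[\textup{(b)}] the $f_{\s,\kappa}(z;c)$ are linearly independent;
\item[\textup{(c)}] condition \textup{(\ref{star})} holds.
\end{itemize}
\end{thm}
\begin{proof}
For (1), reduce the isomorphism $\Pi\circ\Phi_w$ modulo $\m$ and use (\ref{taylor}).

By Theorem \ref{thm:series} and Lemma \ref{lem:filt}, a solution has the form $\xi(\Phi_w(1))$, where $\xi$ is a functional on $S^{\N A}$ vanishing in degrees greater than $n$. Extend $\xi$ to $S^{\Z^n}$ by zero on the remaining monomials. The extension annihilates $\m^{n+1}\widehat S^{\Z^n}$. By Proposition \ref{prop:unimod},
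\[
\xi=\sum_{\s,\kappa}p_{\s,\kappa}(-\partial_\lambda)\,\Pi_{\s,\kappa}\big|_{\lambda=0},\qquad\deg p_{\s,\kappa}\le n .
\]
Applying this to $\Phi_w(1)$ and using (\ref{taylor}) proves (2).

For (3), the functionals $\Pi_{\s,\kappa}|_{\lambda=0}$ form a basis of $(W^{\Z^n})^*$. The solutions $f_{\s,\kappa}$ correspond to their pull-backs under the natural map $\iota:W^{\N A}\to W^{\Z^n}$. So (a) means that $\iota$ is injective, and (b) means that it is surjective.

Since $\dim W^{\N A}\ge V=\dim W^{\Z^n}$, injectivity implies surjectivity. By Nakayama's lemma, surjectivity is equivalent to $S^{\N A}=S^{\Z^n}$, and this implies injectivity. By (\ref{psi}), the equality $S^{\N A}=S^{\Z^n}$ says that
\[
(-c+\C\tau)\cap\Z^n\subset\N A+\Z\tau\qquad\text{for all }\tau\in T.
\]
Every face of $C$ is spanned, as a linear space, by a simplex of $T$ contained in it. So (\ref{carrier}) shows that this condition is (\ref{star}).
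\end{proof}

For pointed $C$, the $D$-module counterpart of (3) is due to \cite{SW}; see also \cite{St}.

\begin{exa}
Let $A$ be the identity matrix and let $c=\one$. The only integral $f_{\s,0}$ is a product of $n$ copies of (\ref{hankel}), and it vanishes to order $n$ at $c$. So the degree $n$ in (2) cannot be lowered.

In Example \ref{ex:curve}, the integrals without logarithms span a space of dimension $3$. The two Laurent monomials are obtained with polynomials $p_{\s,\kappa}$ of degree one.
\end{exa}

\section{Construction of integration contours II: Euler and Residue integrals}

Let $\{1,\dots,N\}=I_0\sqcup\dots\sqcup I_k$, where $I_0$ may be empty. Consider Laurent polynomials $h_l(x)=\sum_{j\in I_l}z_jx^{\mathring a_j}$ in $n$ variables. Let $A$ be the matrix with $k+n$ rows formed by the exponents of
\[
h_z(y,x)=h_0(x)+\sum_{l=1}^ky_lh_l(x),
\]
and let $d=(\gamma,c)\in\C^k\times\C^n$. We apply the previous sections to $M_A(d)$, with $k+n$ in place of $n$. As in \cite{M1}, we consider the Euler and Residue integrals
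\begin{equation}\label{eulerres}
\int e^{h_0}\prod_{l=1}^k(-h_l)^{-\gamma_l}\,x^c\frac{dx}x,\qquad
\int\frac{e^{h_0}\,y^\gamma x^c}{\prod_{l=1}^k(1-y_lh_l)}\frac{dy}y\frac{dx}x .
\end{equation}
The sign in $-h_l$ only fixes a convenient branch.

The Euler chains are slices of the Laplace chains. Each $p\in\R^n$ has a unique lift $\tilde p\in\R^k\times\R^n$ such that
\[
\max_{j\in I_l}\ell_j(\tilde p)=\max\big(\{0\}\cup\{\ell_j(\tilde p)\mid j\in I_0\}\big)\qquad(l=1,\dots,k).
\]
The common value is $\rho=\rho(\tilde p)$, and $\tilde p$ is piecewise linear in $p$. Put $(\log y,\log x)=s_\kappa(\tilde p)$, and let $\Gamma^E_\kappa$ be the chain $p\mapsto\log x$. The argument for (\ref{decay}), applied to each block, gives
\[
\re h_0\le N+1-e^\rho/2,\qquad e^\rho/2\le\re(-y_lh_l)\le|y_lh_l|\le Ne^\rho .
\]
So $h_l\ne0$ on $\Gamma^E_\kappa$. We choose the branch $\log(-h_l)=\Log(-y_lh_l)-\log y_l$, where $\Log$ is the principal value. The Euler integrand is then
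\[
O\big(\exp(\re d\cdot\tilde p+O(\rho)-e^\rho/2)\big).
\]
As in Lemma \ref{lem:holo}, its integral $E_\kappa(w;d)$ over $\Gamma^E_\kappa$ is holomorphic for $\re d\in\Int C$, and $E_\kappa(w;d)=E_0(w+2\pi\ii\kappa;d)$.

When $\im w=\pi\one$ and $\kappa=0$, both $\Gamma_0$ and $\Gamma_0^E$ are real. Integrating first over $y$ gives $I_0=\Gamma(\gamma)E_0$. By the identity theorem, $I_\kappa=\Gamma(\gamma)E_\kappa$ on $\U$ for all $\kappa$.

Put $\Gamma^E_{\s,\kappa}=\sum_{I\subset R^+(\s)}(-1)^{\#I}\Gamma^E_{\kappa+\one_I}$. The summands, together with their branches, cancel as in \S\ref{sec:laplace}. What remains satisfies $\|\tilde p\|=O(1+\rho)$, and it is compact if $I_0=\varnothing$. Hence the integral $E_{\s,\kappa}(z;d)$ over this cycle is entire in $d$, and
\begin{equation}\label{cayley}
(2\pi\ii)^{k+n}f_{\s,\kappa}(z;d)=\Gamma(\gamma)\,E_{\s,\kappa}(z;d).
\end{equation}

Finally, let $\Gamma^R_{\s,\kappa}$ be the Leray tube over $\Gamma^E_{\s,\kappa}$ with fibres $\{|1-y_lh_l(x)|=1/2\text{ for all }l\}$. On it we take $\log y_l=\Log(y_lh_l)-\log(-h_l)-\pi\ii$. By the residue theorem, the Residue integral over $\Gamma^R_{\s,\kappa}$ equals
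\begin{equation}\label{tube}
(-2\pi\ii)^ke^{-\pi\ii\,\one\cdot\gamma}E_{\s,\kappa}(z;d).
\end{equation}

\begin{thm}\label{thm:euler}
Let $d$ be arbitrary, and let $e$ be the number of indices $l$ with $\gamma_l\in\Z_{\le0}$.

\textup{(1)} Every solution of $M_A(d)$ on $\U$ is a sum of Euler integrals over the $\Gamma^E_{\s,\kappa}$, with polynomials in $\log x$ and the $\log(-h_l)$ inserted. It is also a sum of Residue integrals over the $\Gamma^R_{\s,\kappa}$, with polynomials in $\log x$ and $\log y$ inserted. In both cases the degrees are at most $k+n+e$.

\textup{(2)} If $e=0$, the $V$ integrals of either kind without logarithms form a basis of solutions if and only if $d$ satisfies \textup{(\ref{star})}.

\textup{(3)} If no $\gamma_l$ is an integer, then for every $c$ the cycles $\Gamma^E_{\s,\kappa}$ give a basis of the dual of the top de Rham cohomology of the Euler integrand.
\end{thm}
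\begin{proof}
Near $d$, the function $\Gamma(\gamma)$ is a unit divided by a product of $e$ linear forms. By (\ref{cayley}), each Taylor coefficient of $f_{\s,\kappa}$ at $d$ of order at most $k+n$ is a constant combination of those of $E_{\s,\kappa}$ of order at most $k+n+e$. So (1) and (2) follow from Theorem \ref{thm:laplace} and (\ref{tube}).

For (3), consider the surjection
\[
\varpi:\C[y^{\pm1},x^{\pm1}]\to\C[x^{\pm1},(h_1\cdots h_k)^{-1}],\qquad
y^bx^m\mapsto\frac{\Gamma(\gamma+b)}{\Gamma(\gamma)}\prod_l(-h_l)^{-b_l}x^m .
\]
It annihilates the images of the operators $D_i$ attached to $y$. It carries those attached to $x$ into the twisted derivations of the Euler integrand. So it induces a surjection on top de Rham cohomology.

By (\ref{cayley}), its composite with the Euler period map to $\C^V$ is a non-zero multiple of the Laplace period map. The latter is bijective by Theorem \ref{thm:laplace} (1). Hence the Euler period map is bijective.
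\end{proof}

\section{The rank of GKZ systems}

We return to a general matrix with $n$ rows. Put $b_m=\binom m{\lfloor m/2\rfloor}$. By Sperner's theorem, an antichain of subsets of an $m$-element set has at most $b_m$ members. For even $m$, equality holds only for the family of all subsets of size $m/2$.

\begin{thm}\label{thm:rank}
Let $n\ge3$. For every $A$ with $n$ rows and every $c$,
\[
\rank M_A(c)\le b_{n-1}V .
\]
For each $n$, the constant $b_{n-1}$ cannot be replaced by a smaller one.
\end{thm}
\begin{proof}
We take $Q=\N A$ and drop it from the notation. Put $b=b_{n-1}$. We call $(\s,v)$ with $v\in\V_\s(c)$ a \emph{pair}, and $\#(R(\s)\cup\supp v)$ its \emph{size}. There are $V$ pairs. By Sperner's theorem, a pair of size $e$ has $g(\s,v)\le b_{n-e}$.

We call a class $v$ \emph{full} if $\supp v\in\Psi_v$. In that case $g(\s,v)=1$ for all its pairs. We estimate the rank by Theorem \ref{thm:series} and (\ref{gbound}).

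\medskip\noindent
\underline{Step 1: the basic estimate.} The only possible pair of size $0$ is $(\s_0,0)$, where $q\in\cone(\s_0)$. It exists only if $c\in\Z^n$, so we assume this.

Suppose $-c\notin C$. Choose a facet of $C$ whose inner normal is negative at $-c$. No simplex in this facet belongs to $\Psi_0$. Choose $q$ so that $\s_0$ has $n-1$ vertices in the facet. All members of $\Psi_0$ inside $\s_0$ contain the remaining vertex. So $g(\s_0,0)\le b$, and the bound holds.

Otherwise $-c=A_\s t^*$ for some $\s$ and some $t^*\ge0$. The class $v^*$ of $t^*$ is full. If $v^*=0$, the bound holds. If $v^*\ne0$, then
\begin{equation}\label{almost}
\rank M_A(c)\le b_n+1+b(V-2).
\end{equation}
For odd $n$ we have $b_n<2b$, and the bound follows. For even $n$ we have $b_n=2b$, and it remains to exclude equality in (\ref{almost}).

\medskip\noindent
\underline{Step 2: even $n\ge4$.} Suppose that equality holds. Then for every $q$ we have $g(\s_0,0)=b_n$, and $g=b$ for every pair other than $(\s_0,0)$ and $(\s,v^*)$. Any maximal simplex can serve as $\s_0$, and $b_{n-2}<b$. This has three consequences.
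\begin{itemize}
\item[(a)] $\Psi_0=\{\tau\in T\mid\#\tau\ge n/2\}$.
\item[(b)] For every $q$, all pairs other than $(\s,v^*)$ have size at most $1$. The only full class is $v^*$.
\item[(c)] The support of a non-zero class lies in only one maximal simplex.
\end{itemize}
For $v^*$, assertion (c) holds because each of its pairs has $g=1$. Any other non-zero class $v$ has a one-point support $\{j\}$ by (b). If $j$ lay in two maximal simplices $\s_1,\s_2$, we could take $q\in\cone(\s_1)$. Then $R(\s_2)\not\subset\{j\}$ by Lemma \ref{lem:shell} (1), so $(\s_2,v)$ would have size at least $2$.

Assume first that $\s$ is the only maximal simplex. A column not on a ray of $C$ has the form $A_\s t$ with $0\le t_i<1$ and at least two non-zero entries. By (b) the class of $t$ is $v^*$, so $t^*-t\in\N^\s$. Then $-c\in\N A$, contrary to (a). So all columns lie on the rays, and $\N A$ is a product of numerical semigroups. Then $\Psi_0$ has a single minimal element, again contrary to (a).

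Hence $\s$ has a neighbour $\s'=(\s\setminus\{j\})\cup\{j'\}$. Put $r=r_\s\ge2$ and $r'=r_{\s'}$. By (b) and (c), every class in $\V_{\s'}(c)$ is supported in $\{j'\}$. Therefore $a'=a_{j'}/r'$ and the $a_i$ with $i\in\s\cap\s'$ form a basis of $\Z^n$.

Put $t=A_\s^{-1}a'$, so that $t_j=-1/r$. If $t_i<0$ for some $i\ne j$, then $R(\s')\supset\{i,j'\}$ for $q$ close to $a_j$, contrary to (b). Together with the convergence of $T$, this gives
\begin{equation}\label{small}
t_i\ge0\quad(i\ne j),\qquad\sum_{i\ne j}t_i\le\frac1r+\frac1{r'}\le\frac32 .
\end{equation}

Suppose that all the $t_i$ with $i\ne j$ are integers. Then $a'+a_j/r$ is either $0$ or one of the $a_i$ with $i\in\s\setminus\{j\}$. So some $\tau\subset\s\setminus\{j\}$ with $n/2-1$ elements satisfies $a_j\in F(\tau)$. By (\ref{carrier}) and (\ref{psi}), $\tau$ belongs to $\Psi_0$ if $\tau\cup\{j\}$ does. This contradicts (a).

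Thus the classes of $t$ and $-t$ have at least two points in their support. By (b), both equal $v^*$. Hence $r=2$, the vector $u=t^*-t$ is integral, and
\[
-c=a'+A_\s u .
\]
An entry $u_i$ can be negative only if $t_i\ge1$. If $r'=1$, then (\ref{small}) allows at most one negative entry, which contradicts (a). If $r'\ge2$, the sum in (\ref{small}) is at most $1$ and has a non-integral term, so $u\ge0$. Then the class of $\one_{\{j'\}}/r'$ is full, which contradicts (b). This completes the proof of the inequality.

\medskip\noindent
\underline{Step 3: optimality.} The construction extends the examples of \cite{BF1}. Put $m=n-1$ and $k=\lceil m/2\rceil$. Choose distinct large primes $p_J$, indexed by the subsets $J\subset\{1,\dots,m\}$ with $k-1$ elements. Put
\[
M=\prod_Jp_J,\qquad d_i=\prod_{J\ni i}p_J .
\]
For $I\subset\{1,\dots,m\}$, the greatest common divisor $M_I$ of $M$ and the $d_i$ with $i\in I$ is $\prod_{J\supset I}p_J$. So $M_I=1$ if and only if $\#I\ge k$.

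Let $e_0,\dots,e_m$ be the standard basis of $\Z^n$. Let $A$ have the columns
\[
Me_0,\qquad e_i,\qquad e_i+d_ie_0\qquad(1\le i\le m),
\]
and take $c=0$. Then $\Z A=\Z^n$ and $C$ is the positive orthant. The polytope $\Delta_A$ lies over the standard $m$-simplex, with fibres of lengths $M,d_1,\dots,d_m$ at the vertices. So $V=M+\sum_id_i$.

For $\nu$ prime to $M$, let $v$ be the class with entry $\nu/M$ at the column $Me_0$ and zero elsewhere. Let $\tau\in T$ contain this column. Then $F(\tau)$ is spanned by $e_0$ and the $e_i$ with $i$ in some set $I$. By (\ref{carrier}) and (\ref{psi}), $\tau\in\Psi_v$ if and only if $\nu e_0\in\Z F(\tau)$. This means $M_I\mid\nu$, that is, $\#I\ge k$.

Each $I$ with $k$ elements therefore yields a minimal element of $\Psi_v$, and different sets $I$ yield different ones. The corresponding monomials are minimal generators of $S_v$, so they are independent modulo $\m S_v$. Summing over $\nu$ modulo $M$, we obtain
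\[
\frac{\rank M_A(0)}V\ge\binom mk\,\frac{\prod_J(1-1/p_J)}{1+m/\min_Jp_J}.
\]
The right side tends to $b_{n-1}$ as the primes tend to infinity.
\end{proof}

For $n=2$, Step 1 gives $\rank M_A(c)\le V+1$. This is the bound of \cite{CDD} for monomial curves, and it is attained in Example \ref{ex:curve}.

\end{document}
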